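\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dirac}{\partial \!\!\! /}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{$\Spin$-Dirac operators and proper actions:\\ an elementary vanishing argument}
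\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hochs and Mathai's vanishing theorem for the index of the $\Spin$-Dirac operator under a proper, cocompact action by a connected Lie group. It uses no index theorem, localisation or Kasparov product, and Atiyah and Hirzebruch's theorem for compact groups is proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah and Hirzebruch \cite{AH} discovered in 1970 that a continuous symmetry forces the index of the $\Spin$-Dirac operator to vanish.
\begin{theorem}\label{thm AH}
Consider a nontrivial action by a compact, connected Lie group $K$ on a compact, connected, $K$-equivariantly $\Spin$ manifold $N$ of even dimension. Then $\ker \dirac_N^+$ and $\ker \dirac_N^-$ are equivalent representations of $K$.
\end{theorem}

Their proof rests on the Atiyah--Segal--Singer fixed point formula. Witten \cite{Witten} proposed to deform the Dirac operator by a Killing field instead. That approach was carried out by Taubes \cite{Taubes} and by Liu, Ma and Zhang \cite{LMZ}, through analytic localisation at the fixed point set. Ono \cite{Ono} gave a proof which combines the families index theorem with a vanishing theorem of Lichnerowicz type.

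Hochs and Mathai \cite{HM} extended Theorem \ref{thm AH} to proper, cocompact actions. They reduce to Theorem \ref{thm AH} by means of an induction map on equivariant $K$-homology. For this they need two theorems from \cite{Hochs} and related work: the induction map corresponds to Dirac induction under the assembly map, and it sends Dirac classes to Dirac classes. Guo, Mathai and Wang \cite{GMW} later gave a more direct proof of the first of these, also within $KK$-theory.

In this note we prove Hochs and Mathai's result, Theorem \ref{thm main} below, without assuming Theorem \ref{thm AH} and without the induction map. There are two steps. First, one integration by parts shows that Witten's operator, with a suitable sign, is invertible on each weight space. This yields Theorem \ref{thm AH}, with no need to analyse the fixed point set or its normal bundle. Second, the sign of the Dirac operator on a slice can then be completed to an involution, and a rotation towards this involution deforms the Dirac cycle into a degenerate one.

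\section{Results and applications}\label{sec results}

Throughout, $G$ is a connected Lie group and $K<G$ is a maximal compact subgroup. We consider a proper, cocompact action by $G$ on a connected manifold $M$ with a $G$-equivariant $\Spin$-structure. The $\Spin$-Dirac operator $\dirac_M$ acts on the spinor bundle $\cS_M$, which is graded if $\dim M$ is even. It has a class $[\dirac_M]$ in the equivariant $K$-homology group $K_\bullet^G(M)$. The image of this class under the analytic assembly map \cite{BCH} is
\[
\ind_G(\dirac_M)\in K_\bullet(C^*_rG).
\]
As in \cite{HM}, the action is \emph{properly nontrivial} if some stabiliser is not a maximal compact subgroup of $G$.

\begin{theorem}[Hochs--Mathai]\label{thm main}
For a properly nontrivial action, $\ind_G(\dirac_M)=0$.
\end{theorem}

In \cite{HM} it is also assumed that $G/K$ is equivariantly $\Spin$; we will not need this. That paper contains a second form of the result, which we deduce at the end.

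\begin{theorem}[Hochs--Mathai]\label{thm main2}
Suppose that $G/K$ is equivariantly $\Spin$. Then $\ind_G(\dirac_M)$ is nonzero precisely when $M$ is equivariantly diffeomorphic to $G/K\times N$, for a compact $\Spin$-manifold $N$ with trivial action and $\hat A(N)\neq 0$.
\end{theorem}

The proof of Theorem \ref{thm main} uses Abels' slice theorem, basic facts about Dirac operators on compact manifolds \cite{LM}, and the following facts, which belong to the construction of the index.
\begin{enumerate}
\item[(a)] Let $D$ be a $G$-invariant, symmetric, first order differential operator on $\cS_M$, odd in the graded case, with the same principal symbol as $\dirac_M$. Then $D$ is essentially self-adjoint on $\Gamma_c^\infty(\cS_M)$, and $D(1+D^2)^{-1/2}$ represents $[\dirac_M]$. This class is independent of the invariant Riemannian metric. (Invariant metrics are complete by cocompactness. See \cite{Chernoff}, and Chapters 10 and 11 of \cite{HR}, whose constructions apply equivariantly.)
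\item[(b)] A continuous equivariant map $p$ between proper, cocompact $G$-spaces satisfies $\ind_G\circ\, p_*=\ind_G$. (See Section 3 of \cite{BCH}.)
\end{enumerate}

\begin{remark}
We will show directly that $p_*[\dirac_M]=0$ in $K^G_\bullet(G/K)$, for an equivariant map $p\colon M\to G/K$. So the index also vanishes in the $K$-theory of the maximal group $C^*$-algebra. In \cite{HM}, the vanishing of $p_*[\dirac_M]$ is derived from Theorem \ref{thm main} through the Baum--Connes conjecture for connected groups.
\end{remark}

\begin{remark}
Connectedness of $M$ is implicit in \cite{HM}, where Theorem \ref{thm AH} is applied to a slice. For disconnected $M$, Theorem \ref{thm main} applies if the action on each component is properly nontrivial. One such component is not enough: let $\SU(2)$ act on the disjoint union of $S^4$ and a $K3$ surface, by rotations on the first and trivially on the second.
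\end{remark}

\section{Killing fields on compact $\Spin$-manifolds}\label{sec Killing}

Let $K$ and $N$ be as in Theorem \ref{thm AH}, and put $n=\dim N$. Fix an invariant metric, with scalar curvature $\kappa$. The Clifford action $c$ on the spinor bundle $\cS_N$ is skew-adjoint, with $c(v)^2=-|v|^2$.

An element $\xi$ of the Lie algebra $\kk$ of $K$ generates a Killing field $X$. Let $A$ be the skew-symmetric endomorphism $v\mapsto\nabla_vX$ of $TN$. On vector fields, the Lie derivative along $X$ is $\nabla_X-A$. On spinors it is therefore
\[
\cL=\nabla_X-\sigma, \qquad \sigma:=\frac14\sum_{j=1}^n c(e_j)c(Ae_j),
\]
where $\{e_j\}$ is an orthonormal frame (Kosmann's formula \cite{Kosmann}). Indeed, $\sigma$ is the image of $A$ in the spin representation: $[\sigma,c(v)]=c(Av)$.

For $t\in\R$, Witten's deformation is the odd, self-adjoint operator
\[
\dirac_t:=\dirac_N+it\,c(X).
\]
The Clifford relations give $\dirac_Nc(X)+c(X)\dirac_N=4\sigma-2\nabla_X=2\sigma-2\cL$. Together with the Lichnerowicz formula, this implies that
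\begin{equation}\label{eq square}
\dirac_t^{\,2}+2it\cL=\nabla^*\nabla+\kappa/4+t^2|X|^2+2it\sigma.
\end{equation}

\begin{proposition}\label{prop positive}
If $X$ is not identically zero, then the operator \eqref{eq square} is strictly positive when $|t|$ is large enough.
\end{proposition}
\begin{proof}
At each point, let $\lambda_1,\dots,\lambda_n\geq0$ be the eigenvalues of $(A^*A)^{1/2}$. Their sum $\nu$ is a continuous function on $N$. Taking the $e_j$ to be eigenvectors of $A^*A$, we have $|Ae_j|=\lambda_j$, so that pointwise
\begin{equation}\label{eq sigma}
\|2\sigma\|\leq \nu/2.
\end{equation}
A Killing field on a connected manifold is determined by its value and its covariant derivative at one point. Hence $\nu>0$ on the compact, possibly empty, zero set $Z$ of $X$. Choose $\delta>0$ such that $n\delta<\nu/2$ on $Z$, and consider the smooth vector field
\[
Y:=BX, \qquad B:=(\delta^2+A^*A)^{-1/2}A^*.
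\]
Since $\|B\|<1$, we have $|Y|<|X|$ outside $Z$. On $Z$, we have $Y=0$ and $\nabla Y=BA$, and so
\[
\dv Y=\sum_j\frac{\lambda_j^2}{(\delta^2+\lambda_j^2)^{1/2}}\geq\sum_j(\lambda_j-\delta)>\nu/2.
\]
Thus $f_2:=|X|^2-|Y|^2$ is nonnegative, and $f_1:=\dv Y-\nu/2$ is positive wherever $f_2$ vanishes. The open sets $\{rf_2+f_1>0\}$ increase with $r>0$ and cover $N$. By compactness, there are $r,b>0$ such that $rf_2+f_1\geq b$ on $N$.

For a smooth spinor $s$, integration by parts gives
\begin{equation}\label{eq parts}
0\leq\bigl\|\nabla s+|t|\,Y^\flat\otimes s\bigr\|^2
=\|\nabla s\|^2+\int_N\bigl(t^2|Y|^2-|t|\dv Y\bigr)|s|^2,
\end{equation}
where $Y^\flat$ is the one-form dual to $Y$. By \eqref{eq square}, \eqref{eq sigma} and \eqref{eq parts},
\[
\bigl((\dirac_t^{\,2}+2it\cL)s,s\bigr)\geq\int_N\bigl(t^2f_2+|t|f_1+\kappa/4\bigr)|s|^2.
\]
If $|t|\geq r$, the function in brackets is at least $|t|b+\kappa/4$, which is positive for large $|t|$.
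\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{thm AH}.}
Let $\xi\in\kk$ be such that $X\neq0$, and let $m\in\R$. The operators $\dirac_t$ commute with the group $\exp(\R\xi)$. So the operators $\dirac_t^+$ restrict to Fredholm operators between the eigenspaces where $\cL=im$. These restrictions differ by operators of order zero, and hence have the same index.

Choose $t$ as in Proposition \ref{prop positive}, with $tm\geq0$. If $\dirac_ts=0$ and $\cL s=ims$, then $s$ is smooth, and
\[
\bigl((\dirac_t^{\,2}+2it\cL)s,s\bigr)=-2tm\|s\|^2\leq0.
\]
So $s=0$, and the index is zero. For $t=0$, this says that $im$ has the same multiplicity as an eigenvalue of $\cL$ on $\ker\dirac_N^+$ and on $\ker\dirac_N^-$. The characters of these two representations therefore agree at $\exp\xi$. The elements $\xi$ with $X=0$ form a proper subspace of $\kk$, and $\exp\colon\kk\to K$ is surjective. By continuity, the characters are equal.
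\hfill$\square$

\begin{remark}
The inequality \eqref{eq parts} is a global form of the usual lower bound for a harmonic oscillator. Near $Z$, the oscillator has ground state energy about $|t|\nu$, and the spin term can cancel at most half of that. Lower bounds of this kind for deformed Dirac operators were obtained in local coordinates by Tian and Zhang \cite{TZ}; see also Section 4 of \cite{HS2}. The vector field $Y$ takes the place of that local analysis.
\end{remark}

\section{Involutions on slices}\label{sec slice}

We return to the setting of Section \ref{sec results}.
\begin{theorem}[Abels \cite{Abels}]\label{thm Abels}
For some $K$-invariant submanifold $N\subset M$, the action map induces an equivariant diffeomorphism $G\times_KN\cong M$.
\end{theorem}
Fix such a slice $N$, of dimension $n$, and let $p\colon M\to G/K$ be the resulting fibration. Recall that $K$ is connected and $G/K$ is contractible. So the fibre $N$ is connected, and it is compact because $N/K=M/G$ is. For $g\in G$ and $x\in N$, the stabiliser of $gx$ is $gK_xg^{-1}$. Hence the action on $M$ is properly nontrivial if and only if $K$ acts nontrivially on $N$.

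Let $\kp$ be an $\Ad(K)$-invariant complement to $\kk$ in the Lie algebra of $G$, with an invariant inner product and an orthonormal basis $\eta_1,\dots,\eta_d$. The infinitesimal action gives a $K$-equivariant identification
\[
TM|_N=TN\oplus(N\times\kp).
\]
Choose a $K$-invariant metric on $N$. We use the $G$-invariant metric on $M$ which restricts to the orthogonal sum of the metrics on these two summands.

The Levi-Civita connection on $TN$ and the trivial connection on $N\times\kp$ induce a $K$-invariant connection on $E:=\cS_M|_N$. Consider the operator
\[
D_N:=\sum_{j=1}^nc(e_j)\nabla_{e_j}
\]
on $\Gamma^\infty(E)$, where $\{e_j\}$ is an oriented orthonormal frame of $TN$. It is elliptic, self-adjoint and $K$-invariant, and odd if $\dim M$ is even. It anticommutes with $c(\eta)$ for all $\eta\in\kp$, since $\eta$ is parallel and orthogonal to $TN$. By an \emph{involution} we will mean a self-adjoint unitary operator.

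\begin{lemma}\label{lem T}
Suppose that $n$ is odd, or that $K$ acts nontrivially on $N$. Then there is a $K$-invariant involution $T$ of $L^2(E)$, odd if $\dim M$ is even, such that
\[
TD_N=D_NT=|D_N| \qquad\text{and}\qquad Tc(\eta)=-c(\eta)T \quad\text{for all $\eta\in\kp$.}
\]
\end{lemma}
\begin{proof}
The space $\ker D_N$ and its orthogonal complement are preserved by $K$, by $c(\kp)$ and by the grading. On the complement, $T:=\sign(D_N)$ has all the required properties. It remains to define $T$ on $\ker D_N$.

If $n$ is odd, we use the volume element $i^{(n+1)/2}c(e_1)\cdots c(e_n)$. It is a $K$-invariant involution, odd in the graded case, which commutes with $D_N$ and anticommutes with $c(\kp)$.

Suppose that $n$ is even. Orient $N$ so that the frames $(e_1,\dots,e_n,\eta_1,\dots,\eta_d)$ of $TM|_N$ are positive. The elements of the $\Spin$-structure of $M$ lying over these frames form a $\Spin$-structure $P_N$ on $N$. Let $\widetilde K$ be the identity component of
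\[
\{(k,a)\in K\times\Spin(\kp);\ \text{$a$ covers $\Ad(k)|_{\kp}$}\}.
\]
This compact, connected group maps onto $K$, and acts on $P_N$ by $q\mapsto kqa^{-1}$. The spinor module of $\R^n\oplus\kp$ is the tensor product of that of $\R^n$ with a spinor module $\Delta_\kp$ of $\kp$. Letting $(k,a)$ act on $\Delta_\kp$ by $a$, we obtain $\widetilde K$-equivariant identifications
\begin{equation}\label{eq split}
E=\cS_N\otimes\Delta_\kp,\qquad D_N=\dirac_N\otimes1,\qquad c(\eta)=\varepsilon\otimes c_\kp(\eta).
\end{equation}
Here $\varepsilon$ is the grading operator of $\cS_N$. If $\dim M$ is even, then $E$ is graded by the product of $\varepsilon$ and the grading operator of $\Delta_\kp$. Theorem \ref{thm AH} provides a $\widetilde K$-equivariant unitary map $U\colon\ker\dirac_N^+\to\ker\dirac_N^-$. On $\ker D_N$, set
\[
T:=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}\otimes1.
\]
This involution commutes with $\widetilde K$, and hence with $K$. Its first factor anticommutes with $\varepsilon$, so $T$ anticommutes with $c(\kp)$ and with the grading.
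\end{proof}

\section{Proofs of the results}\label{sec proofs}

Let $\cH$ be a Hilbert space, graded or ungraded, with a unitary representation of $G$ and a covariant representation of $C_0(G/K)$. A bounded, self-adjoint, $G$-invariant operator $F$ on $\cH$, odd in the graded case, is a cycle for $K^G_\bullet(G/K)$ if $[F,f]$ and $f(F^2-1)$ are compact for all $f\in C_0(G/K)$. Its class is constant along norm-continuous paths of cycles. The class is zero if $F$ is \emph{degenerate}, i.e.\ if these compact operators vanish.

The next lemma is a case of the positivity criterion of Connes and Skandalis \cite{CS, Skandalis}. We include its proof.

\begin{lemma}\label{lem rotate}
Let $D$ be essentially self-adjoint on a domain $\cD\subset\cH$ which it preserves, and suppose that $F:=D(1+D^2)^{-1/2}$ is a cycle. Let $T$ be an involution, odd in the graded case, which preserves $\cD$ and commutes with $G$ and $C_0(G/K)$. If
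\[
TD^2=D^2T\qquad\text{and}\qquad TD+DT\geq0
\]
on $\cD$, then the class of $F$ is zero.
\end{lemma}
\begin{proof}
For $s\in\cD$ we have $\|DTs\|=\|Ds\|$ and $\re(Ds,Ts)\geq0$. So $T$ preserves the domain of the closure of $D$, and both relations hold there. By the first, $T$ preserves the closed quadratic form of $D^2$, and hence commutes with all bounded functions of $D^2$. By the second, with $W:=(1+D^2)^{-1/4}$,
\[
\re(Fs,Ts)=\re(DWs,TWs)\geq0
\]
for $s\in\cD$. Thus $Q:=FT+TF\geq0$. Since $T^2=1$ and $F^2T=TF^2$, the operator $Q$ commutes with $T$ and $F$. It also commutes with $C_0(G/K)$ modulo compact operators. For $\alpha,\beta\geq0$ with $\alpha^2+\beta^2=1$, set
\[
F_{\alpha,\beta}:=(\alpha F+\beta T)(1+\alpha\beta Q)^{-1/2}.
\]
Then $F_{\alpha,\beta}^2-1=\alpha^2(F^2-1)(1+\alpha\beta Q)^{-1}$. So these operators form a norm-continuous path of cycles from $F$ to the degenerate cycle $T$.
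\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{thm main}.}
To a section $s$ of $\cS_M$, associate the function $u(g):=(g^{-1}s)|_N$ on $G$. This identifies $\Gamma^\infty_c(\cS_M)$ with
\[
\cD:=\{u\in C_c^\infty(G,\Gamma^\infty(E));\ \text{$u(gk)=k^{-1}u(g)$ for all $g\in G$, $k\in K$}\}.
\]
We have $\|s\|^2=\int_G\|u(g)\|^2\,\mathrm{d}g$ for a left Haar measure $\mathrm{d}g$. The group $G$ acts on $\cD$ by left translations, and the pullback along $p$ of $f\in C_0(G/K)$ multiplies $u(g)$ by $f(gK)$.

For $\eta\in\kp$, let $R(\eta)$ be the corresponding generator of the unitary right regular representation. It is skew-symmetric, and equals the left invariant vector field defined by $\eta$ plus a constant coming from the modular function. The operator
\[
D_\kp:=\sum_{j=1}^dc(\eta_j)R(\eta_j)
\]
is symmetric. It preserves $\cD$, because $\sum_j\eta_j\otimes\eta_j$ is $\Ad(K)$-invariant. Let $D_N$ act on the values of functions in $\cD$, and set
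\[
D:=D_N+D_\kp.
\]
This operator is symmetric and $G$-invariant, and odd in the graded case. For $\varphi\in C^\infty(M)$, the equality $[D,\varphi]=c(\grad\varphi)$ holds at points of $N$, where the $e_j$ and $\eta_j$ form an orthonormal frame. By invariance, it holds everywhere. So by (a), the operator $D(1+D^2)^{-1/2}$ represents $[\dirac_M]$. As a cycle over $C_0(G/K)$, it represents $p_*[\dirac_M]$.

The action is properly nontrivial, so Lemma \ref{lem T} gives an involution $T$. It commutes with the elliptic operator $D_N$, and is therefore continuous on $\Gamma^\infty(E)$. Acting on the values of functions, it defines an involution of $L^2(\cS_M)$ which preserves $\cD$ and commutes with $G$ and $C_0(G/K)$. Both $D_N$ and $T$ commute with each $R(\eta_j)$ and anticommute with each $c(\eta_j)$. So they anticommute with $D_\kp$. It follows that $T$ commutes with $D^2=D_N^2+D_\kp^2$, and that
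\[
TD+DT=2|D_N|\geq0.
\]
By Lemma \ref{lem rotate}, $p_*[\dirac_M]=0$. By (b), $\ind_G(\dirac_M)=0$.
\hfill$\square$

\medskip

Theorem \ref{thm main2} also contains a nonvanishing statement, and involves the $\hat A$-genus. For these points only, we use two further results, as is done in \cite{HM}. One is Atiyah and Singer's equality $\ind(\dirac_N)=\hat A(N)$. The other is injectivity of the Dirac induction map $R(K)\to K_\bullet(C^*_rG)$, see \cite{CEN}. That map sends the trivial representation to $\ind_G(\dirac_{G/K})$, so this index has infinite order.

\medskip\noindent\emph{Proof of Theorem \ref{thm main2}.}
If $\ind_G(\dirac_M)\neq0$, then $K$ acts trivially on the slice $N$ by Theorem \ref{thm main}, and $M=G/K\times N$. It therefore suffices to show that for any such product,
\begin{equation}\label{eq product}
p_*[\dirac_M]=\pm\hat A(N)\,[\dirac_{G/K}],
\end{equation}
where the sign depends on orientations. If $n$ is odd, then Lemma \ref{lem T} still applies, so both sides are zero.

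Let $n$ be even. The cycle defined by $D$ splits into two summands, formed by the functions with values in $\ker D_N$ and in $(\ker D_N)^\perp$. The class of the second is zero, by Lemma \ref{lem rotate} with $T=\sign(D_N)$. The connected group $\widetilde K$ acts trivially on $N$, and hence on $P_N$. So by \eqref{eq split}, the first summand is
\[
\ker\dirac_N\otimes L^2(G\times_K\Delta_\kp),\quad\text{with the operator}\quad\varepsilon\otimes\sum_{j=1}^dc_\kp(\eta_j)R(\eta_j).
\]
By (a), applied to $G/K$, its class is $\pm(\dim\ker\dirac_N^+-\dim\ker\dirac_N^-)[\dirac_{G/K}]$. This proves \eqref{eq product}.
\hfill$\square$

\begin{remark}
The decomposition of a Dirac operator on $M$ into a part along $N$ and a part along $\kp$ is due to Hochs \cite{Hochs} at the level of principal symbols, which is all that we used. See also Section 3 of \cite{HS}. What this note adds to the earlier work is the use of the vector field $Y$ in place of localisation, and of the involution $T$ in place of induction in $K$-homology.
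\end{remark}

\end{document}
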